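\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,enumerate,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proofpart}{Part}
\makeatletter
\@addtoreset{proofpart}{theorem}
\makeatother

\newcommand{\RR}{\mathbb{R}}
\newcommand{\card}{\#}
\DeclareMathOperator{\inv}{inv}
\newcommand{\wole}{\preccurlyeq}
\newcommand{\tc}[1]{#1^{\mathsf{tc}}}
\newcommand{\rest}[2]{(#1\backslash #2)}
\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}

\title[Lattice orientations of polytopes]{Lattice orientations of polytopes:\\ facet-inversions and the nonrevisiting conjecture}
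\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A generic linear functional orients the graph of a polytope, and the result is sometimes the Hasse diagram of a lattice. Hersh conjectured that when this happens for a simple polytope, no directed path can leave a face and come back to it. We prove this conjecture, for the larger class of polytopes in which any two edges leaving a vertex span a polygon. We describe the lattice by multisets of facets, modelled on the tree-inversions of the $s$-weak order, and deduce that such a polytope is flag and satisfies the Hirsch bound.

We then show that the oriented graph of a simple polytope is the Hasse diagram of a lattice if and only if this holds for all faces of dimension at most three. Finally, we construct a $4$-dimensional polytope which shows that the conjecture does not extend to arbitrary polytopes.
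\end{abstract}

\tableofcontents

\section*{Introduction}

The graph of the permutahedron, oriented by a suitable linear functional, is the Hasse diagram of the weak order. In the same way, the associahedron gives the Tamari lattice, and the generalized associahedra give the Cambrian lattices. In all these examples the order and the geometry fit together well: every face of the polytope is an interval of the lattice. Equivalently, a directed path that leaves a face never comes back to it.

This \emph{nonrevisiting property} is of interest in linear programming, where directed paths are the possible runs of the simplex method. On a $d$-dimensional polytope with $n$ facets, it forces every run to stop after at most $n-d$ steps, whatever the pivot rule. General polytopes are very far from this behaviour. The cubes of Klee and Minty have directed paths of exponential length~\cite{KM72}, and Santos showed that even the undirected diameter can exceed the Hirsch bound $n-d$~\cite{San12}. The examples above suggest the following question: {\bf does the lattice property alone force the faces to be intervals?}

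Hersh conjectured in 2018 that the answer is positive for simple polytopes~\cite[Conjecture~1]{Her}. She proved this in dimension three, for spindles whose two apices are the source and the sink, and for the faces that contain the source or the sink. She also showed that the join of elements covering a common vertex is the sink of the face that they span. In an appendix to the same paper, Preu\ss{} established one of the main consequences of the conjecture, the monotone Hirsch bound. The nonrevisiting property is also known for zonotopes~\cite{Her} and for graph associahedra~\cite{BM21}, by arguments specific to these families. To our knowledge, the conjecture itself has remained open.

In this paper we answer the question, for simple polytopes and for general ones. Our approach resembles the treatment of the $s$-weak order by Ceballos and Pons~\cite{CP}. They encode each element by inversions counted with cardinalities, compare elements by inclusion, and compute joins by a transitive closure. They then obtain finer lattice properties by inspecting the polygons spanned by two cover relations, which were described by Lacina~\cite{Lac22}. We attach to each vertex of a polytope a multiset of \emph{facet-inversions}, with cardinalities $0$, $1$ or $2$. The nonrevisiting property says that no cardinality drops along an edge. We show that a drop could always be pushed upward across a polygon, which is absurd in a finite poset.

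This proves Hersh's conjecture (Theorem~\ref{thm:main}). The argument only needs any two edges leaving a vertex to lie in a common polygon, in which case we call the oriented polytope \emph{tight}. The lattice is then the inclusion order on facet-inversions, and joins are transitive closures of unions (Theorem~\ref{thm:closure}). It follows that a simple polytope with a lattice orientation is flag, and that it satisfies the undirected Hirsch bound (Corollaries~\ref{cor:flag} and~\ref{cor:hirsch}).

In particular, the lattice property of a simple polytope passes to its faces. We prove a strong converse: it is enough to check it on the faces of dimension at most three (Theorem~\ref{thm:local}). Here we borrow the cancellation argument that Garside used for braid monoids~\cite{Gar69}.

Hersh suggested that many of her results might also hold for polytopes that are not simple. For the conjecture, some hypothesis is necessary. We construct a $4$-dimensional polytope whose oriented graph is the Hasse diagram of a lattice, and which has a facet that is not an interval (Theorem~\ref{thm:counter}).

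\section{The nonrevisiting property}

Throughout the paper, $P$ is a polytope of dimension $d\ge 1$ with $n$ facets, and $c$ is a linear functional that is not constant on any edge of $P$. We call $c(v)$ the \defn{cost} of a vertex $v$. Faces are nonempty, and we often identify a face with its set of vertices. A \defn{polygon} is a face of dimension two.

\subsection{Lattice orientations}

We orient each edge of $P$ as $u\to v$ with $c(u)<c(v)$, and call $u$ its \defn{tail} and $v$ its \defn{head}. We write $u\wole v$ if there is a directed path from $u$ to $v$, possibly of length zero. This is a partial order on the vertices. We will use the following standard facts, see for instance~\cite{Zie95}.
\begin{enumerate}[(F1)]
\item Each face $F$ has a unique vertex $\min F$ of smallest cost and a unique vertex $\max F$ of largest cost. Every vertex of $F$ lies on a directed path from $\min F$ to $\max F$ inside $F$.
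\item The boundary of a polygon $Q$ consists of two directed paths from $\min Q$ to $\max Q$ that meet only at their ends. We call them the \defn{sides} of $Q$.
\item A nonempty intersection of faces is a face. In particular, if a polygon $Q$ shares an edge with a face $F$, then either $Q\subseteq F$ or $Q\cap F$ is this edge.
\item Each vertex lies in at least $d$ facets, and it is the intersection of the facets that contain it.
\end{enumerate}

\begin{definition}
We say that $c$ is a \defn{lattice orientation} of $P$ if $\wole$ is a lattice and every edge of $P$ is a cover relation of $\wole$. We say that $(P,c)$ is \defn{nonrevisiting} if every directed path whose two ends lie in a face $F$ is contained in $F$.
\end{definition}

\begin{conjecture}[{\cite[Conjecture~1]{Her}}]
\label{conj:hersh}
If $P$ is simple and $c$ is a lattice orientation of $P$, then $(P,c)$ is nonrevisiting.
\end{conjecture}

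In a simple polytope, any $k$ edges at a vertex span a face of dimension $k$. In this section we only need a small part of this property.

\begin{definition}
The pair $(P,c)$ is \defn{tight} if any two distinct edges $u\to x$ and $u\to y$ lie in a common polygon $Q$. This polygon is unique by (F3), and $u=\min Q$. Following~\cite{Her}, we call $\max Q$ the \defn{pseudo-join} of $x$ and $y$.
\end{definition}

The word ``tight'' comes from the analogous condition on hyperplane arrangements~\cite{Rea16}. Simple polytopes are tight for every $c$, and so are the directionally simple polytopes of~\cite{Gae23} for their given orientation.

\subsection{Facet-inversions}

We now introduce our analogue of the tree-inversions of~\cite{CP}.

\begin{definition}[Facet-inversions]
The \defn{cardinality} of a face $F$ at a vertex $v$ is
\[
\card_v(F)=
\begin{cases}
0 & \text{if } v\notin F \text{ and } v\wole \max F,\\
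1 & \text{if } v\in F,\\
2 & \text{if } v\not\wole \max F.
\end{cases}
\]
We write $\inv(v)$ for the multiset in which each facet $F$ occurs $\card_v(F)$ times, and call its elements the \defn{facet-inversions} of $v$. An edge $u\to v$ is a \defn{drop} of a face $F$ if $\card_u(F)>\card_v(F)$.
\end{definition}

Multisets of facets are compared by inclusion. Their \defn{union} and \defn{intersection} are obtained by taking, for each facet, the larger and the smaller multiplicity.

\begin{example}
\label{ex:pentagon}
Let $P$ be a pentagon with sides $1\to2\to3\to5$ and $1\to4\to5$. Its cardinalities are as follows.
\[
\begin{array}{c|ccccc}
 & 12 & 23 & 35 & 14 & 45\\ \hline
\inv(1) & 1&0&0&1&0\\
\inv(2) & 1&1&0&2&0\\
\inv(3) & 2&1&1&2&0\\
\inv(4) & 2&2&0&1&1\\
\inv(5) & 2&2&1&2&1
\end{array}
\]
There is no drop. On the other hand, in a triangle with sides $1\to2\to3$ and $1\to3$, the edge $1\to 2$ is a drop of the facet $13$.
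\end{example}

\begin{lemma}
\label{lem:drop}
Let $F$ be a face of $P$.
\begin{enumerate}
\item An edge $u\to v$ is a drop of $F$ if and only if $u\in F$, $v\notin F$ and $v\wole\max F$.
\item If a directed path has both ends in $F$ and contains no drop of $F$, then it is contained in $F$.
\item If $F$ has no drop, then $F$ is the interval $[\min F,\max F]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\card_u(F)=2$, then $u\not\wole\max F$, so that $v\not\wole\max F$ and $\card_v(F)=2$. Hence a drop goes from cardinality $1$ to cardinality $0$, which is (1).

For (2), suppose that the path leaves $F$, and let $u\to v$ be its first edge with $v\notin F$. Since the path ends in $F$, we have $v\wole\max F$. Thus $u\to v$ is a drop.

For (3), the face is contained in the interval by (F1). Conversely, each element of the interval lies on a directed path from $\min F$ to $\max F$, and this path is contained in $F$ by (2).
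\end{proof}

\subsection{Faces are intervals}

By Lemma~\ref{lem:drop}, our task is to rule out drops. This is the content of the main theorem of this section.

\begin{theorem}
\label{thm:main}
Let $(P,c)$ be tight, and suppose that $c$ is a lattice orientation of $P$.
\begin{enumerate}
\item For any two distinct edges $u\to x$ and $u\to y$, the pseudo-join of $x$ and $y$ is $x\vee y$.
\item No face has a drop. Hence $(P,c)$ is nonrevisiting, and every face $F$ is the interval $[\min F,\max F]$.
\end{enumerate}
In particular, Conjecture~\ref{conj:hersh} holds.
\end{theorem}

For simple polytopes, statement (1) is due to Hersh~\cite[Theorem~1.1]{Her}. We do not rely on her result, because the two statements are easier to prove together. The link between them is the following lemma, which moves a drop across a polygon.

\begin{lemma}
\label{lem:push}
Let $(P,c)$ be as in Theorem~\ref{thm:main}, and let $u$ be a vertex at which statement (1) holds. If a face $F$ has a drop with tail $u$, then it also has a drop whose tail has larger cost than $u$.
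\end{lemma}

\begin{proof}
Let $u\to z$ be a drop of $F$, so that $u\in F$, $z\notin F$ and $z\wole\max F$. In particular $u\ne\max F$, and by (F1) there is an edge $u\to x$ in $F$. Let $Q$ be the polygon containing $u\to x$ and $u\to z$. Both $x$ and $z$ are below $\max F$, and so
\[
\max Q=x\vee z\wole\max F .
\]
We have $x\ne\max Q$. Otherwise, the side of $Q$ through $z$ would be a path of length at least two from $u$ to $x$, and $u\to x$ would not be a cover relation. The side of $Q$ through $x$ therefore continues with an edge $x\to z'$.

Since $z\notin F$, fact (F3) shows that $Q\cap F$ is the edge $u\to x$. Hence $z'\notin F$. As $x\in F$ and $z'\wole\max Q\wole\max F$, the edge $x\to z'$ is a drop of $F$, and $c(x)>c(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show, by descending induction on the cost of $u$, that statement (1) holds at $u$ and that $u$ is not the tail of a drop of any face. Assume that both claims hold at all vertices of larger cost.

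\begin{proofpart}[Statement (1) holds at $u$]
Let $Q$ be the polygon containing two distinct edges $u\to x$ and $u\to y$, and let $j=x\vee y$. Since $\max Q$ is an upper bound of $x$ and $y$, there is a directed path from $x$ to $\max Q$ through $j$. All its vertices have larger cost than $u$, so it contains no drop of $Q$. By Lemma~\ref{lem:drop}(2), it is contained in $Q$. Therefore $j$ lies on the side of $Q$ through $x$. For the same reason, $j$ lies on the side through $y$. As $j\ne u$, fact (F2) gives $j=\max Q$.
\end{proofpart}

\begin{proofpart}[No drop has tail $u$]
By Part 1 and Lemma~\ref{lem:push}, such a drop would give a drop whose tail has larger cost. This contradicts the induction hypothesis.
\end{proofpart}

The remaining assertions follow from Lemma~\ref{lem:drop}.
\end{proof}

\subsection{Joins and transitive closure}

In the weak order, transitivity of inversion sets is a rule that leads from the two atoms of a hexagon to its top. We impose one such rule for each polygon of $P$.

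\begin{definition}
A multiset $I$ of facets is \defn{transitive} if
\[
\inv(x)\cup\inv(y)\subseteq I \quad\Longrightarrow\quad \inv(\max Q)\subseteq I
\]
for every polygon $Q$, where $x$ and $y$ are the two neighbours of $\min Q$ in $Q$. Intersections of transitive multisets are transitive, so every multiset $I$ is contained in a smallest transitive one. We call it the \defn{transitive closure} of $I$ and denote it by $\tc{I}$.
\end{definition}

With this definition, the description of the $s$-weak order in~\cite[Section~1.3]{CP} carries over to all tight polytopes with a lattice orientation.

\begin{theorem}
\label{thm:closure}
Let $(P,c)$ be tight, and suppose that $c$ is a lattice orientation of $P$. Then $u\wole v$ if and only if $\inv(u)\subseteq\inv(v)$, and
\[
\inv(u\vee v)=\tc{\bigl(\inv(u)\cup\inv(v)\bigr)} .
\]
\end{theorem}

\begin{proof}
We treat the order first, and then the join.

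\begin{proofpart}[The order is inclusion]
If $u\wole v$, then $\inv(u)\subseteq\inv(v)$ because there are no drops. For the converse, let $t$ be the meet of the vertices $\max F$, over all facets $F$ containing $v$. For each such facet we have $\min F\wole v\wole t\wole\max F$, and so $t\in F$ by Theorem~\ref{thm:main}. Hence $t=v$ by (F4). Now if $\inv(u)\subseteq\inv(v)$, then $\card_u(F)\le1$ for each of these facets, which means that $u\wole\max F$. Thus $u\wole t=v$.
\end{proofpart}

\begin{proofpart}[The join is the closure of the union]
By Part 1 and Theorem~\ref{thm:main}(1), the multiset $\inv(u\vee v)$ is transitive and contains $\inv(u)\cup\inv(v)$. Let $I$ be another multiset with these two properties, and let $J$ be the set of vertices $w$ with $\inv(w)\subseteq I$. Then $J$ is an order ideal that contains $u$ and $v$ and is closed under pseudo-joins.

We claim that each $w\in J$ lies below exactly one maximal element of $J$. We use descending induction on the cost of $w$. The claim is clear if $w$ is maximal. Otherwise, let $t$ and $t'$ be maximal elements of $J$ above $w$, reached by directed paths that start with edges $w\to x$ and $w\to y$. The join $x\vee y$ belongs to $J$, since it is either $x=y$ or a pseudo-join. Let $t''$ be a maximal element of $J$ above it. The induction hypothesis at $x$ and at $y$ gives $t=t''=t'$.

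Taking $w=\min P$, we see that $J$ has a largest element. Hence $u\vee v\in J$, that is, $\inv(u\vee v)\subseteq I$. \qedhere
\end{proofpart}
\end{proof}

\begin{example}
In Example~\ref{ex:pentagon}, the union of $\inv(2)$ and $\inv(4)$ is $(2,2,0,2,1)$. It is not transitive. Its closure adds the facet $35$, and is equal to $\inv(5)$.
\end{example}

\subsection{The polytope is flag and satisfies the Hirsch bound}

Theorem~\ref{thm:main} has consequences that do not mention the orientation. Recall that a simple polytope is \defn{flag} if any family of pairwise intersecting facets has a common vertex.

\begin{corollary}
\label{cor:flag}
If $(P,c)$ is tight and $c$ is a lattice orientation, then any family of pairwise intersecting faces has a common vertex. In particular, a simple polytope that admits a lattice orientation is flag.
\end{corollary}

\begin{proof}
If $F_1,\dots,F_k$ intersect pairwise, then $\min F_i\wole\max F_j$ for all $i$ and $j$. The join of the vertices $\min F_i$ therefore lies in each interval $[\min F_j,\max F_j]=F_j$.
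\end{proof}

\begin{corollary}
\label{cor:hirsch}
Let $(P,c)$ be tight, and suppose that $c$ is a lattice orientation. Any path that descends from $u$ to $u\wedge v$ and then ascends to $v$ revisits no face, and has at most $n-d$ edges. In particular, every directed path has at most $n-d$ edges, and the diameter of $P$ is at most $n-d$.
\end{corollary}

\begin{proof}
Write the path as $u=w_0,\dots,w_k=u\wedge v,\dots,w_\ell=v$, and suppose that $w_i$ and $w_j$ lie in a face $F$, with $i<j$. If $j\le k$ or $k\le i$, then all the vertices between them lie in $F$ by Theorem~\ref{thm:main}. Otherwise $w_k=w_i\wedge w_j$. This meet lies in $F$ because $F$ is an interval, and we apply the previous case to each half of the path.

By (F4), each $w_i$ with $i\ge1$ lies in a facet that does not contain $w_{i-1}$. We have just seen that this facet contains no earlier vertex of the path. Since $w_0$ lies in at least $d$ facets, we obtain $\ell+d\le n$.
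\end{proof}

\begin{remark}
For simple polytopes, the monotone Hirsch bound is due to Preu\ss~\cite[Appendix~A]{Her}. Given Corollary~\ref{cor:flag}, the bound on their diameter also follows from the theorem of Adiprasito and Benedetti on flag complexes~\cite{AB14}.
\end{remark}

\section{The lattice property is decided in dimension three}

In this section $P$ is simple. Each face of $P$ is again a simple polytope, oriented by $c$ and ordered by its own directed paths. We aim at the following local criterion.

\begin{theorem}
\label{thm:local}
Let $P$ be a simple polytope. Then $c$ is a lattice orientation of $P$ if and only if it is a lattice orientation of every face of $P$ of dimension at most three.
\end{theorem}

One direction comes from Theorem~\ref{thm:main}. For the other, we will show that pseudo-joins are least upper bounds, and then use the following lemma of Bj\"orner, Edelman and Ziegler.

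\begin{lemma}[{\cite[Lemma~2.1]{BEZ90}}]
\label{lem:bez}
A finite poset with a smallest and a largest element is a lattice if any two elements that cover a common element have a join.
\end{lemma}

\subsection{Flips of directed paths}

We write the concatenation of directed paths from left to right.

\begin{definition}
A \defn{flip} of a directed path replaces a subpath that is a side of a polygon with the other side. We write $p\equiv q$ if $p$ and $q$ are related by a sequence of flips. For two distinct edges $e$ and $f$ with the same tail, we denote the two sides of their polygon by
\[
e\,\rest{e}{f} \qquad\text{and}\qquad f\,\rest{f}{e}.
\]
\end{definition}

Equivalent paths have the same ends, and $\equiv$ is compatible with concatenation. The paths $\rest ef$ and $\rest fe$ end at the pseudo-join of the heads of $e$ and $f$. By (F3), they lie in every face that contains $e$ and $f$. The next lemma is a form of Newman's diamond lemma~\cite{New42}.

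\begin{lemma}
\label{lem:newman}
Let $Z$ be a face of $P$ and let $t$ be a vertex of $Z$. Suppose that $t=\max Z$, or that $c$ is a lattice orientation of $Z$.
\begin{enumerate}
\item Let $u\to x$ and $u\to y$ be distinct edges of $Z$. If $x$ and $y$ have directed paths to $t$ inside $Z$, then so does their pseudo-join.
\item Any two directed paths in $Z$ that start at the same vertex and end at $t$ are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from (F1) if $t=\max Z$, and otherwise from Theorem~\ref{thm:main}(1) applied to $Z$.

We prove (2) by descending induction on the cost of the starting vertex. If this vertex is $t$, both paths are empty. Otherwise, write the paths as $ep$ and $fq$, where $e$ and $f$ are edges. If $e=f$, then $p\equiv q$ by induction. If $e\neq f$, let $r$ be a directed path in $Z$ from the pseudo-join of their heads to $t$. By induction, $p\equiv\rest efr$ and $q\equiv\rest fer$. Hence $ep\equiv e\rest efr\equiv f\rest fer\equiv fq$.
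\end{proof}

\subsection{Cancellation}

We now show that the first edge of a path can be cancelled. The argument is the one of~\cite{Gar69}, which is known in general as the cube condition~\cite[Chapter~II]{DDGKM15}. In our setting, this condition is supplied by the faces of dimension three.

\begin{lemma}
\label{lem:cancel}
Suppose that $c$ is a lattice orientation of every face of $P$ of dimension at most three. Let $e$ and $f$ be edges with tail $u$, and let $p$ and $q$ be directed paths with $ep\equiv fq$.
\begin{enumerate}
\item If $e=f$, then $p\equiv q$.
\item If $e\ne f$, then there is a directed path $r$ with $p\equiv\rest efr$ and $q\equiv\rest fer$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use descending induction on the cost of $u$. Call a vertex \emph{high} if its cost is larger than that of $u$, and assume that the lemma holds at all high vertices. Applying (1) repeatedly, we can cancel a common initial subpath from two equivalent paths that start at a high vertex.

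\begin{proofpart}[Factorization inside a face]
We claim the following. Let $a$ and $b$ be directed paths in a face $Z$ that start at the same high vertex $w$, and suppose that $ap\equiv bq$. Then there are directed paths $a'$ and $b'$ in $Z$, and a directed path $r$, such that $p\equiv a'r$ and $q\equiv b'r$.

We prove the claim by descending induction on the cost of $w$. If $a$ is empty, we take $a'=b$, $b'$ empty and $r=q$. The case where $b$ is empty is symmetric. Otherwise, write $a=ga_1$ and $b=hb_1$, where $g$ and $h$ are edges. If $g=h$, then $a_1p\equiv b_1q$, and we conclude by induction. If $g\ne h$, then the lemma at $w$ gives a path $r_0$ with
\[
a_1p\equiv\rest ghr_0 \qquad\text{and}\qquad b_1q\equiv\rest hgr_0,
\]
where $\rest gh$ and $\rest hg$ lie in $Z$. The claim applied to the first equivalence gives paths $a_2$ and $k_1$ in $Z$, and a path $r_1$, such that $p\equiv a_2r_1$ and $r_0\equiv k_1r_1$. The second equivalence becomes $b_1q\equiv\rest hgk_1r_1$. We apply the claim again, to the paths $b_1$ and $\rest hgk_1$ of $Z$. This gives paths $b'$ and $k_2$ in $Z$, and a path $r$, such that $q\equiv b'r$ and $r_1\equiv k_2r$. It remains to take $a'=a_2k_2$.
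\end{proofpart}

\begin{proofpart}[A single flip]
For two nonempty directed paths starting at $u$, write $ep\sim fq$ if they satisfy the conclusion of the lemma. This relation is reflexive. Suppose that $ep$ and $fq$ differ by one flip. If the flip does not involve the first edge, then $e=f$ and $p\equiv q$. If it does, then $e\ne f$, and we have $p=\rest efr$ and $q=\rest fer$ for some path $r$. In both cases $ep\sim fq$.
\end{proofpart}

\begin{proofpart}[The relation $\sim$ is transitive]
Suppose that $ep\sim gm$ and $gm\sim fq$, where $e,f,g$ are edges with tail $u$. If $g=e$ or $g=f$, then $ep\sim fq$ because $\equiv$ is transitive. Otherwise, there are paths $r_1$ and $r_2$ with
\[
p\equiv\rest egr_1,\qquad \rest ger_1\equiv m\equiv\rest gfr_2,\qquad q\equiv\rest fgr_2 .
\]
If $e=f$, we cancel $\rest ge$ in the middle equivalence. This gives $r_1\equiv r_2$, and so $p\equiv q$.

Assume now that $e,f,g$ are distinct. Since $P$ is simple, they span a face $Z$ of dimension three. By Part 1 applied to the middle equivalence, there are paths $a'$ and $b'$ in $Z$, and a path $r$, such that $r_1\equiv a'r$ and $r_2\equiv b'r$. Let $t\in Z$ be the first vertex of $r$. Then $\rest ega'$ and $\rest fgb'$ are directed paths in $Z$ from the heads of $e$ and $f$ to $t$. By Lemma~\ref{lem:newman}(1), there is a directed path $k$ in $Z$ from the pseudo-join of these heads to $t$. By Lemma~\ref{lem:newman}(2), we have $\rest ega'\equiv\rest efk$ and $\rest fgb'\equiv\rest fek$. Therefore
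\[
p\equiv\rest efkr\qquad\text{and}\qquad q\equiv\rest fekr,
\]
which means that $ep\sim fq$.
\end{proofpart}

By Parts 2 and 3, $ep\equiv fq$ implies $ep\sim fq$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose that $c$ is a lattice orientation of $P$, and let $F$ be a face. By Theorem~\ref{thm:main}, every directed path between two vertices of $F$ stays in $F$, and $F$ is an interval. The order of $F$ is thus that of an interval of a lattice, and its edges are cover relations.

Conversely, suppose that $c$ is a lattice orientation of every face of dimension at most three. The same is then true of $-c$. Lemma~\ref{lem:cancel}(1) for $-c$ shows that a common \emph{last} edge can also be cancelled from two equivalent paths.

Let $e\colon u\to x$ and $f\colon u\to y$ be distinct edges, and let $t$ be an upper bound of $x$ and $y$. Choose directed paths $p$ from $x$ to $t$, $q$ from $y$ to $t$, and $r$ from $t$ to $\max P$. Lemma~\ref{lem:newman}(2) with $Z=P$ gives $epr\equiv fqr$. Cancelling the edges of $r$ one at a time, we obtain $ep\equiv fq$. By Lemma~\ref{lem:cancel}(2), the path $p$ is equivalent to a path through the pseudo-join of $x$ and $y$. So this pseudo-join is below $t$, and it is the least upper bound of $x$ and $y$. Since every cover relation is an edge, Lemma~\ref{lem:bez} shows that $\wole$ is a lattice.

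Finally, suppose that an edge $u\to x$ is not a cover relation. Then there is another edge $u\to y$ with $y\wole x$, and the pseudo-join of $x$ and $y$ is $x$. Hence $u\to x$ is a whole side of a polygon, and it is not a cover relation of this polygon. This contradicts our assumption.
\end{proof}

\begin{remark}
Dimension three cannot be replaced by dimension two. Graph associahedra are simple and nonrevisiting, so $c$ is a lattice orientation of each of their polygons. However, Barnard and McConville showed that they do not always give lattices~\cite{BM21}.
\end{remark}

\begin{remark}
So far we have used the functional $c$ only to order the vertices in our inductions and to guarantee (F1) and (F2). All the results above therefore hold for any acyclic orientation with a unique source and a unique sink on each face.
\end{remark}

\section{A lattice orientation with a revisited facet}

In this last section we show that tightness cannot be removed from Theorem~\ref{thm:main}.

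\begin{theorem}
\label{thm:counter}
There is a $4$-dimensional polytope with $40$ vertices and a lattice orientation, in which a directed path leaves a facet and comes back to it.
\end{theorem}

The graph of our polytope is the product of a $4$-cycle with the graph of a planar subdivision. The construction is inspired by the non-cubical $4$-polytope with the graph of the $5$-cube found by Joswig and Ziegler~\cite{JZ00}, and by the polytopal products of graphs of Pfeifle, Pilaud and Santos~\cite{PPS12}.

\subsection{The polytope}

In a first copy of $\RR^2$, consider the points
\[
p_0=(-1,1),\qquad p_1=(0,1),\qquad p_2=(0,-1),\qquad p_3=(1,1).
\]
Their convex hull is a triangle $T$, and $p_1$ is the midpoint of its upper edge. In a second copy of $\RR^2$, let $H$ be the hexagon with vertices
\[
A=(-3,0),\quad B=(0,-3),\quad C=(3,-3),\quad A'=-A,\quad B'=-B,\quad C'=-C .
\]
We use the convex piecewise linear functions
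\[
f(x)=\max\bigl(5x_2+|x_1|,\;12|x_1|-6x_2\bigr)\qquad\text{and}\qquad g(y)=|y_1|+|y_2| .
\]
The domains of linearity of $f$ cut $T$ into four \defn{sectors}, along the segments from the origin to the points $p_i$. Those of $g$ cut $H$ into four sectors, along the segments from the origin to $A$, $B$, $A'$ and $B'$. We call all these segments \defn{spokes}. Note that $f(p_1)=5$ and $f=6$ at the three other points $p_i$, while $g=6$ at $C$ and $C'$ and $g=3$ at the four other vertices of $H$.

\begin{definition}
\label{def:counter}
We set
\[
P=\{(x,y)\in T\times H \;:\; f(x)+g(y)\le7\}\qquad\text{and}\qquad c(x,y)=3x_1+2y_1+y_2 .
\]
\end{definition}

This is a polytope with the origin in its interior. To describe its graph, let $\square$ and $\Lambda$ be the two directed graphs of Figure~\ref{fig:counter}. The edges of $\square$ are given by the paths $p_0\to p_1\to p_3$ and $p_0\to p_2\to p_3$. Those of $\Lambda$ are
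\begin{gather*}
A\to B\to C\to A',\qquad A\to C'\to B'\to A',\qquad a\to b\to a',\qquad a\to b'\to a',\\
A\to a,\qquad B\to b,\qquad b'\to B',\qquad a'\to A'.
\end{gather*}

\begin{figure}[ht]
\begin{tikzpicture}[>=stealth,scale=.75,every node/.style={inner sep=2pt}]
\begin{scope}[xshift=-7.5cm,scale=2]
\node (p0) at (-1,1) {$p_0$};
\node (p1) at (0,1) {$p_1$};
\node (p2) at (0,-1) {$p_2$};
\node (p3) at (1,1) {$p_3$};
\foreach \v in {p0,p1,p2,p3} \draw[dotted] (0,0) -- (\v);
\foreach \u/\v in {p0/p1,p1/p3,p0/p2,p2/p3} \draw[->,thick] (\u) -- (\v);
\end{scope}
\node (A) at (-3,0) {$A$};
\node (B) at (0,-3) {$B$};
\node (C) at (3,-3) {$C$};
\node (AA) at (3,0) {$A'$};
\node (BB) at (0,3) {$B'$};
\node (CC) at (-3,3) {$C'$};
\node (a) at (-1.3,0) {$a$};
\node (b) at (0,-1.3) {$b$};
\node (aa) at (1.3,0) {$a'$};
\node (bb) at (0,1.3) {$b'$};
\foreach \u/\v in {A/B,B/C,C/AA,A/CC,CC/BB,BB/AA,a/b,b/aa,a/bb,bb/aa,A/a,B/b,bb/BB,aa/AA}
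  \draw[->,thick] (\u) -- (\v);
\end{tikzpicture}
\caption{The graph $\square$ drawn on the triangle $T$, and the graph $\Lambda$ drawn on the hexagon $H$.}
\label{fig:counter}
\end{figure}

\begin{lemma}
\label{lem:graph}
The oriented graph of $(P,c)$ is the Cartesian product $\square\times\Lambda$. Its vertex $[p,X]$, for a vertex $X$ of $H$, and its vertex $[p,\xi]$, for $\xi\in\{a,b,a',b'\}$ with corresponding capital letter $\Xi$, are the points
\[
[p,X]=\Bigl(\frac{7-g(X)}{f(p)}\,p,\;X\Bigr)\qquad\text{and}\qquad
[p,\xi]=\Bigl(p,\;\frac{7-f(p)}{3}\,\Xi\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\varphi(x,y)=f(x)+g(y)$, and let $\mathcal K$ be the product of the two subdivisions into sectors. This is the subdivision of $T\times H$ by the domains of linearity of $\varphi$. At a vertex of $\mathcal K$, we have $\varphi\le6$ if one of the two components is the origin, and $\varphi\ge8$ otherwise. We say that a cell of $\mathcal K$ is \emph{crossing} if it has vertices of both kinds.

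\begin{proofpart}[Vertices and edges come from crossing cells]
For $z\in P$, the smallest face of $P$ containing $z$ is the union of the segments of $P$ that have $z$ in their relative interior, including the point $z$ itself.

If $\varphi(z)<7$, this face has the same dimension as the smallest face of $T\times H$ containing $z$. The vertices and edges of $T\times H$ lie in $\partial T\times\partial H$, where $\varphi\ge8$. So $z$ lies on no vertex or edge of $P$.

If $\varphi(z)=7$, let $\sigma$ be the cell of $\mathcal K$ that has $z$ in its relative interior. It is crossing. By convexity, $\varphi$ is constant on every segment of $P$ that has $z$ in its relative interior, and so this segment lies in $\sigma$. The smallest face containing $z$ is therefore $\sigma\cap\{\varphi=7\}$, of dimension $\dim\sigma-1$.

Hence the vertices and the edges of $P$ correspond to the crossing cells of dimensions one and two.
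\end{proofpart}

\begin{proofpart}[The undirected graph]
The crossing cells of dimension one are the products of a spoke of $T$ with a vertex of $H$, and the products of a point $p_i$ with a spoke of $H$. They give the $24$ points $[p,X]$ and the $16$ points $[p,\xi]$ of the statement. The crossing cells of dimension two are of five types. In the table below, $pq$ is an edge of $\square$, $XY$ is an edge of $H$, and $\xi\eta$ is an edge of the inner square of $\Lambda$.
\[
\begin{array}{l|l}
\text{crossing cell} & \text{edge of } P\\ \hline
\text{sector of } T\times\text{vertex of } H & [p,X]\,[q,X]\\
\text{boundary segment } pq\times\text{spoke of } H & [p,\xi]\,[q,\xi]\\
\text{point } p\times\text{sector of } H & [p,\xi]\,[p,\eta]\\
\text{spoke of } T\times\text{spoke of } H & [p,\xi]\,[p,\Xi]\\
\text{spoke of } T\times\text{edge of } H & [p,X]\,[p,Y]
\end{array}
\]
These are exactly the edges of $\square\times\Lambda$.
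\end{proofpart}

\begin{proofpart}[The orientation]
The costs of the $40$ vertices are as follows.
\[
\begin{array}{c|rrrrrrrrrr}
 & A & B & C' & a & b & b' & a' & C & B' & A'\\ \hline
p_0 & -8&-5&-7/2&-5&-4&-2&-1&5/2&1&4\\
p_1 & -6&-3&-3&-4&-2&2&4&3&3&6\\
p_2 & -6&-3&-3&-2&-1&1&2&3&3&6\\
p_3 & -4&-1&-5/2&1&2&4&5&7/2&5&8
\end{array}
\]
In each column the cost increases along the four edges of $\square$, and in each row it increases along the fourteen edges of $\Lambda$. \qedhere
\end{proofpart}
\end{proof}

\subsection{The lattice and the revisited facet}

It remains to read both assertions of the theorem from this graph.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $(P,c)$ be as in Definition~\ref{def:counter}. The graph $\Lambda$ has a unique source $A$ and a unique sink $A'$. It has six pairs of edges with a common tail, and the joins of their heads are
\[
a\vee B=b,\qquad a\vee C'=B',\qquad b\vee b'=a',\qquad B\vee C'=b\vee C=a'\vee B'=A'.
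\]
None of these pairs is comparable, so all the edges of $\Lambda$ are cover relations. By Lemma~\ref{lem:bez}, $\Lambda$ is the Hasse diagram of a lattice. The graph $\square$ is the Hasse diagram of a Boolean lattice. By Lemma~\ref{lem:graph}, the oriented graph of $P$ is the Hasse diagram of the product of these two lattices.

The inequality $x_2\le1$ holds on $P$. It defines a facet, because $\varphi(p_1,0)=5<7$ and $(p_1,0)$ lies in the relative interior of a facet of $T\times H$. Along the directed path
\[
[p_0,a]\to[p_2,a]\to[p_3,a],
\]
the coordinate $x_2$ takes the values $1$, $-1$ and $1$. This path leaves the facet and comes back to it.
\end{proof}

\begin{remark}
The two edges from $[p_0,a]$ to $[p_1,a]$ and to $[p_2,a]$ lie in no common polygon, so this polytope is not tight. It has no long directed path, however. We do not know whether the bound $n-d$ of Corollary~\ref{cor:hirsch} holds for lattice orientations of arbitrary polytopes.
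\end{remark}

\end{document}
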